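\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\im{\mathrm{i}}
\def\E{\mathbb{E}}
\def\Ex{\mathbf{E}}
\def\P{\mathbb{P}}
\def\Pr{\mathbf{P}}
\def\R{\mathbb{R}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title{A short proof of the left tail asymptotics for the density of supercritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:} Let $W$ be the martingale limit of a supercritical branching process in an i.i.d.\ random environment with no empty families. Denote by $p_1$ the quenched probability of a single child and by $m_0$ the quenched offspring mean. Under boundedness and non-lattice conditions, Chen and Zhang recently proved that $W$ has a continuous annealed density $w$ on $(0,\infty)$ and that $w(x)\sim Gx^{a_0-1}$ as $x\downarrow0$, where $\E[p_1m_0^{a_0}]=1$. We give a short proof of their theorem, under the same hypotheses and with the same formula for the constant. The bound $\Ex_\xi Z_n^{-1}\leq\theta^n$ on the generation sizes leads directly to a continuous density. An inequality for the running maximum of the size-biased density then controls the remainder in the renewal equation. Neither harmonic moments of $W$ nor a separate analysis of its distribution function is needed, and the key renewal theorem is the only result we import beyond the basics of martingales and Fourier inversion.

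\bigskip

\section{Introduction}

For a supercritical Galton--Watson process with offspring mean $m$, the behavior of the martingale limit near the origin depends on the smallest possible family size. If this size is one and occurs with probability $p_1$, the density of the limit is of order $x^{a-1}$, where $p_1m^a=1$. This is due to Dubuc \cite{Dubuc} and was sharpened by Biggins and Bingham \cite{BB}. The classical way to obtain the density is to show that the derivative of the characteristic function is integrable; see Athreya \cite{Athreya} and the book \cite{AN}.

In a branching process in a random environment (BPRE), the model of Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK}, the offspring law is drawn afresh in each generation. Following an idea of Kaplan \cite{Kaplan}, Damek, Gantert and Kolesko \cite{DGK} carried the Fourier method over to this setting and proved that the quenched law of the limit $W$ is absolutely continuous away from $0$. Huang and Liu \cite{HL} and Grama, Liu and Miqueu \cite{GLM} identified the root $a_0$ of $\E[p_1m_0^{a_0}]=1$ as the critical order of the harmonic moments of $W$. Kutsenko \cite{Kutsenko} expanded the left tail when all environments have the same mean. For non-lattice $\log m_0$, Chen and Zhang \cite{CZ} found the exact asymptotics of the annealed density and distribution function, stated as Theorem \ref{main} below.

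The purpose of this paper is to give a simpler proof of that theorem. The only earlier proof known to us is the one in \cite{CZ}. It first derives the asymptotics of the distribution function from the harmonic moment theorem of \cite{GLM} and a renewal argument. It then bounds the quenched characteristic function, its derivative, the quenched density and the convolution powers of that density, with random constants having moments of all orders. H\"older's inequality combines these two parts, and a second renewal argument gives the asymptotics of the density.

Two observations replace most of this work. First, the inequality between the arithmetic and harmonic means gives $\Ex_\xi Z_n^{-1}\leq\theta^n$ with $\theta<1$. This bounds the derivative of the generating function of $Z_n$ explicitly, so the integrability of $\Phi_\xi'$, the derivative of the quenched characteristic function, follows by summing a geometric series. Second, let $Q_\xi(x)$ be the maximum over $[0,x]$ of the size-biased quenched density. Convolution with a law on $[0,\infty)$ multiplies this maximum by at most the mass of $[0,x]$, and here that mass has a \emph{deterministic} bound $Cx^b$. Hence $Q=\E Q_\xi$ satisfies the closed linear inequality
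$$
Q(x)\leq\E\big[(p_1+Cx^b)\,Q(m_0x)\big].
$$
It gives $Q(x)=O(x^a)$ for every $a<a_0$, and the remainder in the renewal equation is smaller by a further factor $x^b$. Only the first moment of $\int|\Phi_\xi'|$ enters, and the asymptotics of the distribution function follow at the end by integration.

Several ingredients are taken from earlier work. The renewal equation for the density and the change of measure are those of \cite{CZ}, in the spirit of Goldie's implicit renewal theory \cite{Goldie}. The estimates \eqref{smallball} and \eqref{gap} are also in \cite{CZ}, as is the device of waiting for a generation with $p_1\geq\varepsilon$; we reprove what we use. The splitting of $\int|\Phi_\xi'|$ into blocks of frequencies is as in \cite{Athreya,DGK}. Geometric decay of $\E Z_n^{-1}$ is classical in a constant environment, see \cite{HB,NV}. Inequalities similar to the one for $Q$ were used for Laplace transforms in \cite{Liu,GLM}.

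The rest of this section contains the definitions, the hypotheses and the theorem. Section \ref{sec:lemmas} gives four lemmas. Section \ref{sec:proof} proves the theorem and ends with a check on an explicit example.

\medskip

Let $\xi=(\xi_0,\xi_1,\ldots)$ be an i.i.d.\ sequence, the environment. Each $\xi_n$ determines an offspring law $(p_j(\xi_n))_{j\geq0}$ with generating function $f_n$, and we abbreviate $p_j(\xi_0)$ to $p_j$. The BPRE is given by
$$
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},
$$
where, given $\xi$, the $N_{n,i}$ are independent and $N_{n,i}$ has generating function $f_n$. The symbols $\Pr_\xi,\Ex_\xi$ refer to the quenched law (given $\xi$), and $\P,\E$ to the annealed law. Set
$$
m_n(a)=\sum_{j}j^ap_j(\xi_n),\qquad m_n=m_n(1),\qquad \Pi_n=m_0\cdots m_{n-1},\qquad S_n=\log\Pi_n,
$$
with $\Pi_0=1$. The nonnegative martingale $W_n=Z_n/\Pi_n$ has an almost sure limit $W$. As in \cite{CZ}, we suppose throughout that
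$$
p_0=0\quad\text{and}\quad p_1>0\quad\text{a.s.},\qquad \bar p:=\esssup p_1<1,
$$
and we impose the following two conditions.

\begin{assumption}\label{bounded}
For some constants $\underline m,\bar m,\delta>1$, almost surely $\underline m\leq m_0\leq\bar m$ and $m_0(\delta)\leq\bar m^\delta$.
\end{assumption}

\begin{assumption}\label{nonlattice}
The law of $\log m_0$ is non-lattice: it is not concentrated on $d\mathbb Z$ for any $d>0$.
\end{assumption}

The other standing conditions of \cite{CZ} (supercriticality, $0<\operatorname{Var}\log m_0<\infty$ and the $Z_1\log Z_1$ condition) are consequences of these. The function $a\mapsto\E[p_1m_0^a]$ is continuous and increases strictly from $\E p_1<1$ to $\infty$ on $[0,\infty)$. It therefore equals $1$ at exactly one point $a_0>0$. Put $\tilde\mu:=\E[p_1m_0^{a_0}\log m_0]\in(0,\infty)$, and let $\E_j$ be the annealed expectation when $Z_0=j$, the normalization still being $\Pi_n$.

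\begin{theorem}[Chen and Zhang \cite{CZ}]\label{main}
Under Assumptions \ref{bounded} and \ref{nonlattice}, the annealed law of $W$ is absolutely continuous, with a density $w$ that is continuous on $(0,\infty)$. As $x\downarrow0$,
\begin{equation}\label{asymptotics}
w(x)\sim Gx^{a_0-1},\qquad F(x):=\P(W\leq x)\sim Dx^{a_0},
\end{equation}
where $D\in(0,\infty)$ and
\begin{equation}\label{constant}
G=a_0D=\frac1{\tilde\mu}\,\E\big[W^{-a_0};Z_1\geq2\big]
=\frac1{\tilde\mu}\sum_{j\geq2}\E[p_jm_0^{a_0}]\,\E_jW^{-a_0}.
\end{equation}
\end{theorem}

Some further notation will be needed. Let $T$ be the shift of the environment, let $f_{0,n}=f_0\circ\cdots\circ f_{n-1}$ be the quenched generating function of $Z_n$, and put
$$
F_\xi(x):=\Pr_\xi(W\leq x),\qquad \Phi_\xi(t):=\Ex_\xi\e^{\im tW}.
$$
Fatou's lemma gives $\Ex_\xi W\leq1$, so $\Phi_\xi$ is continuously differentiable and $|\Phi_\xi'|\leq1$. The branching property at generation $n$ reads
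\begin{equation}\label{branching}
W=\frac1{\Pi_n}\sum_{j=1}^{Z_n}W^{(j)},\qquad
\Phi_\xi(t)=f_{0,n}\big(\Phi_{T^n\xi}(t/\Pi_n)\big),
\end{equation}
where under $\Pr_\xi$ the $W^{(j)}$ are i.i.d.\ with distribution function $F_{T^n\xi}$ and independent of $Z_n$. The letters $C,C_1,C_2$ stand for finite deterministic constants, and $C$ may change between occurrences.

\section{Auxiliary Lemmas}\label{sec:lemmas}

The proof of the theorem uses two facts: a uniform power bound on $F_\xi$ (Lemma \ref{lem:smallball}) and the integrability of $\Phi_\xi'$ (Lemma \ref{lem:integrable}). Both come from the first two lemmas below.

After removing a null set of environments, we may assume that the almost sure bounds in the hypotheses hold for every $\xi_n$. By Jensen's inequality, Assumption \ref{bounded} remains true when $\delta>1$ is decreased, so we take $\delta\leq2$. Fix
$$
\eta:=\frac14\Big(1-\frac1{\underline m}\Big),\qquad
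\theta:=\frac{1+\bar p}2<1,\qquad
b:=\frac{\log(1/\theta)}{\log\bar m}>0.
$$

\begin{lemma}\label{lem:expansion}
There is a deterministic $t_0>0$ such that, for all $\xi$,
\begin{equation}\label{expansion}
|\Phi_\xi(t)-1-\im t|\leq\eta t,\qquad 0\leq t\leq t_0.
\end{equation}
\end{lemma}

\begin{proof}
For real $y$ we have $|\e^{\im y}-1-\im y|\leq\min\{y^2/2,\,2|y|\}\leq2|y|^\delta$. So for $u\geq0$, both $f_n(\e^{\im u})$ and $\e^{\im m_nu}$ lie within $2\bar m^\delta u^\delta$ of $1+\im m_nu$. Moreover $|f_{0,n}'|\leq\Pi_n$ on the closed unit disc. With $u=t/\Pi_{n+1}$, this gives
\begin{align*}
\big|\Ex_\xi\e^{\im tW_{n+1}}-\Ex_\xi\e^{\im tW_n}\big|
&=\big|f_{0,n}(f_n(\e^{\im u}))-f_{0,n}(\e^{\im m_nu})\big|\\
&\leq4\bar m^\delta\,\Pi_nu^\delta
\leq4\bar m^\delta\,\underline m^{-(\delta-1)n}\,t^\delta.
\end{align*}
Summing over $n\geq0$ and using $W_0=1$, we get $|\Phi_\xi(t)-\e^{\im t}|\leq Ct^\delta$. Hence $|\Phi_\xi(t)-1-\im t|\leq Ct^\delta$, and \eqref{expansion} follows because $\delta>1$.
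\end{proof}

\begin{lemma}\label{lem:pgf}
For all $\xi$, $n\geq0$ and $0\leq s<1$,
\begin{equation}\label{pgf}
f_{0,n}(s)\leq f_{0,n}'(s)\leq\frac{2\theta^n}{(1-s)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The harmonic mean is at most the arithmetic mean, so
$$
\frac1{Z_{n+1}}\leq\frac1{Z_n^2}\sum_{i=1}^{Z_n}\frac1{N_{n,i}}.
$$
Since $\Ex_\xi N_{n,i}^{-1}\leq p_1(\xi_n)+\frac12(1-p_1(\xi_n))\leq\theta$, induction yields $\Ex_\xi Z_n^{-1}\leq\theta^n$. For $k\geq1$ we have $\frac12k^2s^{k-1}\leq\sum_{j=1}^kjs^{j-1}\leq(1-s)^{-2}$, and therefore
$$
s^k\leq ks^{k-1}\leq\frac2{(1-s)^2}\cdot\frac1k.
$$
Put $k=Z_n$ and take quenched expectations.
\end{proof}

\begin{lemma}\label{lem:smallball}
For all $\xi$ and $x>0$,
\begin{equation}\label{smallball}
F_\xi(x)\leq Cx^b.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{expansion} and $\eta<1/4$,
$$
\tfrac34t_0\leq|\Phi_\xi(t_0)-1|\leq\Ex_\xi\min\{t_0W,2\}\leq\tfrac12t_0+2\,\Pr_\xi(W>\tfrac12).
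$$
Thus $F_\xi(\frac12)\leq s_0:=1-t_0/8$ for all $\xi$. It suffices to prove \eqref{smallball} for $x\leq\frac12$. Choose $n\geq0$ with $\bar m^{-n-1}<2x\leq\bar m^{-n}$. If $W\leq x$, then every summand $W^{(j)}$ in \eqref{branching} is at most $\Pi_nx\leq\frac12$. Hence, by \eqref{pgf},
$$
F_\xi(x)\leq f_{0,n}(s_0)\leq C\theta^n=C\bar m^{-nb}\leq C(2\bar mx)^b.
$$
This is \eqref{smallball}.
\end{proof}

\begin{lemma}\label{lem:integrable}
The random variable $A(\xi):=\frac1{2\pi}\int_\R|\Phi_\xi'(t)|\,\dif t$ has finite mean.
\end{lemma}

\begin{proof}
We first bound $|\Phi_\xi(t)|$ away from $1$ for $0<t\leq t_0$. Let $z=\Phi_{T\xi}(t/m_0)$. By \eqref{expansion},
$$
|\Phi_\xi(t)-z|\geq(1-1/m_0)t-2\eta t\geq2\eta t.
$$
By \eqref{branching}, $\Phi_\xi(t)=p_1z+(1-p_1)\zeta$ for some $\zeta$ with $|\zeta|\leq1$. Consequently
$$
|\Phi_\xi(t)|^2=p_1|z|^2+(1-p_1)|\zeta|^2-p_1(1-p_1)|z-\zeta|^2\leq1-p_1|\Phi_\xi(t)-z|^2,
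$$
where we used $|\Phi_\xi(t)-z|=(1-p_1)|z-\zeta|$. As $1-y\geq(1-y^2)/2$, we obtain
\begin{equation}\label{gap}
1-|\Phi_\xi(t)|\geq2\eta^2p_1t^2,\qquad 0<t\leq t_0.
\end{equation}
Since $p_1>0$ a.s., there is $\varepsilon>0$ with $\P(p_1<\varepsilon)<\bar m^{-4}$. Let $L:=\min\{n\geq0:p_1(\xi_n)\geq\varepsilon\}$. Then $\P(L\geq n)=\P(p_1<\varepsilon)^n$, so $\E\bar m^{4L}<\infty$. Because $p_0=0$, we have $|f_{0,n}(z)|\leq|z|$ on the closed unit disc. So \eqref{branching} and \eqref{gap} give
$$
1-|\Phi_\xi(t)|\geq1-|\Phi_{T^L\xi}(t/\Pi_L)|\geq2\eta^2\varepsilon\,\bar m^{-2L}t^2,
$$
and hence
\begin{equation}\label{inversegap}
\E\big[(1-|\Phi_\xi(t)|)^{-2}\big]\leq Ct^{-4},\qquad 0<t\leq t_0.
\end{equation}

Now let $n\geq1$. Differentiate \eqref{branching}, use $|\Phi_{T^n\xi}'|\leq1$, substitute $t=\Pi_ns$ and apply \eqref{pgf}:
$$
\int_{t_0\Pi_{n-1}}^{t_0\Pi_n}|\Phi_\xi'(t)|\,\dif t
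\leq\int_{t_0/\bar m}^{t_0}f_{0,n}'\big(|\Phi_{T^n\xi}(s)|\big)\,\dif s
\leq2\theta^n\int_{t_0/\bar m}^{t_0}\frac{\dif s}{(1-|\Phi_{T^n\xi}(s)|)^2}.
$$
As $T^n\xi$ has the law of $\xi$, the right side has mean at most $C\theta^n$ by \eqref{inversegap}. The intervals on the left cover $[t_0,\infty)$, and $|\Phi_\xi'|$ is even and bounded by $1$. Summing over $n$ proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
\textbf{Step 1. The density and its renewal equation.}
The finite measure $xF_\xi(\dif x)$ has Fourier transform $-\im\Phi_\xi'$, which is integrable for almost every $\xi$ by Lemma \ref{lem:integrable}. It therefore has the continuous density
\begin{equation}\label{inversion}
q_\xi(x):=\frac1{2\pi\im}\int_\R\e^{-\im tx}\Phi_\xi'(t)\,\dif t,\qquad x\in\R,
\end{equation}
which vanishes on $(-\infty,0]$ and satisfies $0\leq q_\xi\leq A(\xi)$. By dominated convergence, $q:=\E q_\xi$ is a bounded continuous density of $xF(\dif x)$. Lemma \ref{lem:smallball} shows that $\P(W=0)=0$. So the law of $W$ has the density $w(x)=q(x)/x$, continuous on $(0,\infty)$. This is the first assertion.

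Differentiating \eqref{branching} with $n=1$ gives
$$
\Phi_\xi'(t)=\frac1{m_0}\sum_{j\geq1}jp_j\,\Phi_{T\xi}(t/m_0)^{j-1}\,\Phi_{T\xi}'(t/m_0).
$$
Insert this in \eqref{inversion} and substitute $t=m_0s$. Fubini's theorem applies since $\sum_jjp_jA(T\xi)<\infty$ a.s., and it yields, for all $x$,
\begin{equation}\label{quenched}
\begin{aligned}
q_\xi(x)&=p_1q_{T\xi}(m_0x)+r_\xi(x),\\
r_\xi(x)&:=\sum_{j\geq2}jp_j\int_{[0,m_0x]}q_{T\xi}(m_0x-y)\,F_{T\xi}^{*(j-1)}(\dif y).
\end{aligned}
\end{equation}
Put $r:=\E r_\xi$. As $\xi_0$ and $T\xi$ are independent,
\begin{equation}\label{annealed}
q(x)=\E[p_1q(m_0x)]+r(x).
\end{equation}
In particular, $r$ is continuous and $0\leq r\leq q\leq\E A(\xi)$. On $\{Z_1=1\}$ we have $W=W^{(1)}/m_0$, so the first term on the right of \eqref{annealed} is the density of the measure $\E[W;W\in\dif x,Z_1=1]$. Subtracting it from $q(x)\dif x=\E[W;W\in\dif x]$ leaves
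\begin{equation}\label{meaning}
r(x)\,\dif x=\E[W;W\in\dif x,\ Z_1\geq2].
\end{equation}

\medskip
\textbf{Step 2. A bound on the remainder.}
For $x>0$ define
$$
Q_\xi(x):=\max_{0\leq y\leq x}q_\xi(y),\qquad Q(x):=\E Q_\xi(x)\leq\E A(\xi).
$$
We have $F_{T\xi}^{*(j-1)}\leq F_{T\xi}$ for $j\geq2$, and $\sum_jjp_j\leq\bar m$. So by Lemma \ref{lem:smallball},
\begin{equation}\label{rbound}
r_\xi(x)\leq\bar m\,F_{T\xi}(m_0x)\,Q_{T\xi}(m_0x)\leq C_1x^b\,Q_{T\xi}(m_0x).
\end{equation}
By \eqref{quenched}, $q_\xi(x)\leq(p_1+C_1x^b)\,Q_{T\xi}(m_0x)$. The right side is nondecreasing in $x$, so it also bounds $Q_\xi(x)$. Taking expectations, we find
\begin{equation}\label{Qinequality}
Q(x)\leq\E\big[(p_1+C_1x^b)\,Q(m_0x)\big],\qquad x>0.
\end{equation}

Fix $a\in(0,a_0)$ with $a+b>a_0$. Since $\E[p_1m_0^a]<1$, there is $x_0>0$ such that $\E[(p_1+C_1x_0^b)m_0^a]\leq1$. With $C_2:=x_0^{-a}\E A(\xi)$, the bound
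\begin{equation}\label{Qpower}
Q(x)\leq C_2x^a
\end{equation}
holds for $x\geq x_0$. Suppose it holds for $x\geq x_0\underline m^{-k}$, and let $x_0\underline m^{-k-1}\leq x<x_0$. Then $m_0x\geq x_0\underline m^{-k}$, so \eqref{Qinequality} gives
$$
Q(x)\leq C_2x^a\,\E\big[(p_1+C_1x_0^b)m_0^a\big]\leq C_2x^a.
$$
By induction on $k$, \eqref{Qpower} holds for all $x>0$. Averaging \eqref{rbound} now gives $r(x)\leq Cx^{a+b}$. Since $r$ is also bounded, the continuous function $H(t):=\e^{a_0t}r(\e^{-t})$ satisfies
\begin{equation}\label{Hbound}
0\leq H(t)\leq C\e^{-c|t|},\qquad t\in\R,
\end{equation}
with $c:=\min\{a_0,\,a+b-a_0\}>0$.

\medskip
\textbf{Step 3. Asymptotics of $w$ and $F$.}
After $n$ iterations of \eqref{annealed}, the term containing $q$ is at most $\bar p^{\,n}\sup q$. Therefore
$$
q(x)=\sum_{k\geq0}\E\big[p_1(\xi_0)\cdots p_1(\xi_{k-1})\,r(\Pi_kx)\big].
$$
Let $\tilde\E$ be the expectation under which the $\xi_n$ are i.i.d., each with density $p_1m_0^{a_0}$ relative to the original law of $\xi_0$. Taking $x=\e^{-t}$ and multiplying by $\e^{a_0t}$, we get
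\begin{equation}\label{series}
\e^{a_0t}q(\e^{-t})=\sum_{k\geq0}\tilde\E\,H(t-S_k).
\end{equation}
Under $\tilde\E$ the steps of $(S_k)$ are i.i.d., at least $\log\underline m>0$, and have mean $\tilde\mu$. They are non-lattice because the density $p_1m_0^{a_0}$ is strictly positive.

For such a walk, the key renewal theorem \cite[Section XI.1]{Feller} states that
$$
\sum_{k\geq0}\tilde\E[h(t-S_k);S_k\leq t]\longrightarrow\frac1{\tilde\mu}\int_0^\infty h(s)\,\dif s,\qquad t\to\infty,
$$
whenever $h$ is directly Riemann integrable on $[0,\infty)$. Continuous, exponentially decaying functions have this property. Fix $M>0$ and apply the theorem to $h=H(\,\cdot-M)$ at the point $t+M$. It shows that the part of \eqref{series} with $S_k\leq t+M$ tends to $\tilde\mu^{-1}\int_{-M}^\infty H(s)\,\dif s$. By \eqref{Hbound} and the lower bound on the steps, the remaining part is at most $C\sum_{j\geq0}\e^{-c(M+j\log\underline m)}=O(\e^{-cM})$, uniformly in $t$. Letting $M\to\infty$, we conclude that
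\begin{equation}\label{limit}
\lim_{x\downarrow0}x^{1-a_0}w(x)=\frac1{\tilde\mu}\int_\R H(s)\,\dif s
=\frac1{\tilde\mu}\int_0^\infty x^{-a_0-1}r(x)\,\dif x=:G<\infty.
\end{equation}
By \eqref{meaning}, $G=\tilde\mu^{-1}\E[W^{-a_0};Z_1\geq2]$. This is positive, since $W<\infty$ a.s.\ and $\P(Z_1\geq2)\geq1-\bar p$. By \eqref{branching} and the independence of $\xi_0$ and $T\xi$,
$$
\E[W^{-a_0};Z_1=j]=\E[p_jm_0^{a_0}]\,\E_jW^{-a_0},
$$
which gives the series in \eqref{constant}. Finally, integrating $w(x)\sim Gx^{a_0-1}$ from $0$ yields $F(x)\sim Dx^{a_0}$ with $D=G/a_0$. This proves \eqref{asymptotics} and the theorem.
\end{proof}

\begin{remark}
The geometric example of \cite{CZ} provides a check on the constant. If $p_j=m_0^{-1}(1-m_0^{-1})^{j-1}$ for $j\geq1$, then $W$ is standard exponential, $a_0=1$ and $\tilde\mu=\E\log m_0$. Here $q(x)=x\e^{-x}$, and \eqref{annealed} gives $r(x)=x\,\E[\e^{-x}-\e^{-m_0x}]$. By \eqref{limit} and Frullani's integral,
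$$
G=\frac1{\tilde\mu}\,\E\int_0^\infty\frac{\e^{-x}-\e^{-m_0x}}x\,\dif x=\frac{\E\log m_0}{\tilde\mu}=1,
$$
as it must be for $w(x)=\e^{-x}$.
\end{remark}

\end{document}
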